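\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem{txt}[lemma]{}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\varGamma}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liesl}{\mathfrak{sl}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Algebra isomorphisms vs.\ twisted deformations]
{Algebra isomorphisms \\ vs.\ twisted deformations \\ for quantum groups}
\author{Claude}
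\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the isomorphism problem for multiparameter quantized universal
enveloping algebras (MpQUEA's) of finite type, with arbitrary torus, away from
roots of unity. The problem is taken in its strong form: we find all bialgebras
whose underlying algebra is that of a given MpQUEA.

First, every such bialgebra is itself a MpQUEA. Second, two MpQUEA's are
isomorphic as algebras exactly when they differ by the Weyl group, by an
inversion of parameters, and by the change of generators through which
Garc\'{\i}a and Gavarini identify cocycle deformations with twisted deformations.
In particular, up to algebra automorphisms, the only coproducts on $U_q(\lieg)$
are the toral twistings of the usual one. We also find unexpected isomorphisms
among two-parameter quantum groups, and two non-isomorphic MpQUEA's that become
isomorphic after adjoining a central unit.
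\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A quantum group has a product and a coproduct, and one may ask how much the
former remembers of the latter. For group algebras and enveloping algebras,
questions of this kind go under the name of \emph{isomorphism problem}. For
quantized universal enveloping algebras (QUEA's) there are two of them. When are
two QUEA's isomorphic as mere algebras? And which coproducts, of whatever kind,
can the algebra underlying a QUEA carry?

The one-parameter algebras $U_q(\lieg)$ of Drinfeld and Jimbo (see \cite{Ja})
belong to a much larger family of multiparameter QUEA's, in short MpQUEA's
(cf.\ \cite{ARS}, \cite{BW}, \cite{CV}, \cite{HPR}, \cite{Re}). Their
\emph{Hopf} isomorphisms are well understood (\cite{AS}, \cite[\S 4.2]{GG}),
because these must respect the skew-primitive generators. Algebra isomorphisms
need not. Li and Yu \cite{LY1,LY2} posed the first question for $U_q(\lieg)$,
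answered it for $\liesl_2$, and obtained necessary conditions on the parameter in
higher rank; see also \cite{Xi}. With several parameters, it was solved by
Yakimov \cite{Ya} for the positive parts of MpQUEA's, and by Goodearl and Hartwig
\cite{GH} for quantized Weyl algebras. For the MpQUEA's themselves we know of no
earlier general answer to either question.

Our starting point is an idea of Garc\'{\i}a and Gavarini \cite{GG}. If one
multiplies the Chevalley generators of a QUEA by suitable group-like elements,
one gets \emph{twisted generators}, which satisfy the relations of another
MpQUEA. Thus a toral deformation of the product can be traded for a toral
deformation of the coproduct, provided the torus is large enough. We turn this
into a tool for classification: we keep the torus fixed, attach twisted
generators to an arbitrary algebra isomorphism, and show that they account for
the whole change of multiparameter.

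Our first result (Theorem \ref{thm:any}) answers the second question:
\emph{a bialgebra which is isomorphic to a MpQUEA as an algebra is a MpQUEA}.
Nothing is assumed on the coproduct, not even the existence of an antipode. We
use Verma modules to prove that the bialgebra is pointed with generic braiding.
The characterization of quantum groups due to Andruskiewitsch, Schneider and
Angiono (\cite{AS}, \cite{AA}) then applies.

Our second result (Theorem \ref{thm:iso}) answers the first question:
\emph{two MpQUEA's are isomorphic as algebras if and only if they are related by
Lusztig's isomorphisms, inversion of parameters and twisted generators}. As in
\cite{AC} and \cite{LY1}, the proof begins by recovering the torus from the
units. The new step is to follow one singular vector along a family of Verma
modules. This determines the multiparameter up to an error on each edge of the
Dynkin diagram, and a second twisting of the generators removes the error.

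Together, these results give a converse to \cite{GG}: up to the two evident
symmetries, \emph{toral twisting is the only way to change the coproduct of a
quantum group while keeping its product} (Theorem \ref{thm:main}).

The paper is arranged as follows. Section 2 sets up the combinatorial data and
recalls a theorem on pointed Hopf algebras. Section 3 presents MpQUEA's and their
twisted generators. Section 4 studies an arbitrary coproduct on a MpQUEA.
Section 5 compares isomorphisms with twistings and works out some examples.

\section{Preliminaries}

We work over $\CC$, and $\NN=\{0,1,\dots\}$.

\subsection{Root data}\label{ss:roots}

Let $A=(a_{ij})_{i,j\in I}$ be a Cartan matrix of finite type, possibly
decomposable. We write $\lieg$, $\Phi$, $\alpha_i$, $\omega_i$, $Q$, $P$, $W$ for
the associated Lie algebra, roots, simple roots, fundamental weights, root
lattice, weight lattice and Weyl group. An \emph{ordering} is an injective
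additive map $\ell:Q\to\mathbb{R}$. It selects a system of positive roots, and
every positive system arises in this way.

We shall use three classical facts. Roots are primitive vectors of $Q$. The
Dynkin diagram has no cycles. The edges of the weight polytope of a
finite-dimensional simple $\lieg$--module are parallel to roots, and all roots
occur when the highest weight is regular.

\subsection{Multiparameter data}

\begin{definition}
A \emph{datum} $\D$ consists of a Cartan matrix $A$ as above, a free Abelian
group $\G$ of finite rank, elements $K_i,L_i\in\G$ and characters
$\chi_i\in\widehat\G:=\Hom(\G,\CC^\times)$, for $i\in I$, such that
\[
q_{ij}:=\chi_j(K_i)=\chi_i(L_j)^{-1},\qquad q_{ij}\,q_{ji}=q_{ii}^{\,a_{ij}},
\qquad q_{ii}\ \text{is not a root of unity}.
\]
An isomorphism of data is a renumbering of $I$ together with a group isomorphism,
matching all these objects.
\end{definition}

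These are reduced data in the sense of \cite{ARS}. We define $K_\beta$,
$L_\beta$, $\chi_\beta$ for $\beta\in Q$ by multiplicativity, and we set
$H_i:=K_iL_i^{-1}$. Then $\chi_j(H_i)=q_{ij}q_{ji}$. Since $A$ is invertible, the
$H_i$ are independent in $\G$, and $\beta\mapsto\chi_\beta$ is injective.

\begin{txt}\label{moves}
\textbf{Three operations on data.} Each of the following produces a new datum
with the same $A$ and $\G$.

(a) The \emph{Weyl conjugate} by $w\in W$ replaces $K_i,L_i,\chi_i$ with
$K_{w\alpha_i},L_{w\alpha_i},\chi_{w\alpha_i}$.

(b) The \emph{flip} along a union of connected components of $I$, possibly empty,
exchanges $K_i$ and $L_i$ for $i$ in that union. There, $q_{ij}$ becomes
$q_{ji}^{-1}$.

(c) Let $y_i,z_i\in\G$ satisfy
\begin{equation}\label{eq:yz}
\chi_j(y_i)\,\chi_i(z_j)=1\qquad\forall\ i,j\in I.
\end{equation}
The \emph{twisting} by $(y,z)$ replaces $K_i,L_i$ with $K_iy_iz_i$,
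$L_iy_iz_i$. It keeps $H_i$, and it turns $q_{ij}$ into
$q_{ij}\,\chi_j(z_i)/\chi_i(z_j)$.
\end{txt}

The next lemma recognizes twistings from approximate information.

\begin{lemma}\label{lem:tree}
Let $\D$ and $\D'$ have the same $A$, $\G$, $\chi_i$, $H_i$ and $q_{ii}$. Assume
there are $z_i\in\G$ such that, for all $i\ne j$,
\begin{equation}\label{eq:delta}
\delta_{ij}:=\frac{q'_{ij}\,\chi_i(z_j)}{q_{ij}\,\chi_j(z_i)}
\quad\text{is an integral power of}\ \ q_{ij}q_{ji}.
\end{equation}
Then $\D'$ is a twisting of $\D$.
\end{lemma}

\begin{proof}
We have $\delta_{ji}=\delta_{ij}^{-1}$, and $\delta_{ij}=1$ unless $\{i,j\}$ is an
edge of the Dynkin diagram. Remove one edge $\{i,j\}$, and let $I_0$ be the
connected component of $i$ in what remains. There are no cycles, so
$j\notin I_0$. Multiply $z_k$ by $H_k$ for all $k\in I_0$. As
$\chi_l(H_k)=\chi_k(H_l)=q_{kl}q_{lk}$, this divides $\delta_{ij}$ by
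$q_{ij}q_{ji}$ and changes $\delta$ on no other pair of vertices. Repeating this
operation or its inverse, we reach $\delta_{ij}=1$ for all $i\neq j$. Now put
$y_i:=K'_iK_i^{-1}z_i^{-1}$. Then \eqref{eq:yz} holds, $K'_i=K_iy_iz_i$, and
$L'_i=K'_iH_i^{-1}=L_iy_iz_i$.
\end{proof}

\subsection{Pointed Hopf algebras}

We follow \cite{Mo}. An element $x$ is \emph{$g$--primitive}, for $g$ group-like,
if $\Delta(x)=x\ot1+g\ot x$. Let $B$ be a pointed Hopf algebra whose group $G$ of
group-likes is Abelian. Its \emph{infinitesimal braiding} is the direct sum, over
$g\in G$, of the spaces of $g$--primitive elements modulo $\CC(1-g)$. It is
\emph{generic} if it has a basis of $G$--eigenvectors $x$ such that, $x$ being
$g$--primitive, the scalar $\rho$ given by $gxg^{-1}=\rho x$ is not a root of
unity.

\begin{theorem}[{\cite[Theorem 1.1]{AA}, extending \cite{AS}}]\label{thm:AA}
Assume that $G$ is finitely generated, that the infinitesimal braiding is
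finite-dimensional and generic, and that $B$ is a domain of finite
Gelfand--Kirillov dimension. Then there are a Cartan matrix $(c_{ij})$ of finite
type, elements $g_i\in G$ and characters $\eta_i$ of $G$ with the following
properties. The scalars $p_{ij}:=\eta_j(g_i)$ satisfy
$p_{ij}p_{ji}=p_{ii}^{\,c_{ij}}$, and no $p_{ii}$ is a root of unity. The algebra
$B$ is generated by $G$ and non-zero $g_i$--primitive elements $x_i$, with
defining relations $gx_ig^{-1}=\eta_i(g)x_i$, the quantum Serre relations inside
each connected component, and
\[
x_ix_j-p_{ij}\,x_jx_i=\lambda_{ij}(1-g_ig_j)
\]
for $i,j$ in different components. Here $\lambda_{ij}=0$ unless $\eta_i\eta_j=1$
and $g_ig_j\neq1$.
\end{theorem}

When $\lambda_{ij}\ne0$, the vertices $i$ and $j$ are said to be \emph{linked}.

\section{Multiparameter quantum groups and their twistings}

\subsection{MpQUEA's}

\begin{definition}
The \emph{MpQUEA} $U=U(\D)$ is generated by the group algebra $\CC\G$ and by
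$E_i,F_i$ ($i\in I$), with relations
\[
\gamma E_i\gamma^{-1}=\chi_i(\gamma)E_i,\quad
\gamma F_i\gamma^{-1}=\chi_i(\gamma)^{-1}F_i\quad(\gamma\in\G),
\]
\[
[E_i,F_i]=K_i-L_i,\qquad [E_i,F_j]=0\quad(i\neq j),
\]
and, for $i\ne j$ and $m=1-a_{ij}$,
\[
\sum_{k=0}^m c_k\,E_i^{m-k}E_jE_i^k=0=\sum_{k=0}^m c_k\,F_i^kF_jF_i^{m-k},
\qquad c_k:=(-1)^k\binom mk_{q_{ii}}q_{ii}^{\binom k2}q_{ij}^{\,k}.
\]
It is a Hopf algebra in which $\G$ is group-like,
$\Delta(E_i)=E_i\ot1+K_i\ot E_i$ and $\Delta(F_i)=F_i\ot L_i+1\ot F_i$.
\end{definition}

When $\G$ is free on the $K_i$ and $L_i$, this is the algebra of \cite{HPR} and
\cite[\S 4.1]{GG}, up to rescaling the $E_i$. When $\G\cong Q$, $L_i=K_i^{-1}$ and
$q_{ij}=q^{(\alpha_i,\alpha_j)}$, it is $U_q(\lieg)$.

The algebra $U$ is $Q$--graded, and $U_\beta$ is the $\chi_\beta$--eigenspace for
conjugation by $\G$. Let $U^+$ and $U^-$ be generated by the $E_i$ and by the
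$F_i$ respectively. For $\lambda\in\widehat\G$, let $M(\lambda)$ be the Verma
module, $v_\lambda$ its generator and $L(\lambda)$ its simple quotient.

\begin{prop}\label{prop:known}
{\rm(a)} Multiplication $U^-\ot\CC\G\ot U^+\to U$ is bijective.

{\rm(b)} $U$ is a domain of finite Gelfand--Kirillov dimension. Its units are the
non-zero multiples of the elements of $\G$.

{\rm(c)} The finite-dimensional simple modules are the $L(\lambda)$ with
$\lambda(H_i)=q_{ii}^{\,m_i}$, $m_i\in\NN$. The multiplicity of
$\lambda\chi_\beta^{-1}$ in $L(\lambda)$ is that of $\sum m_i\omega_i-\beta$ in the
simple $\lieg$--module with highest weight $\sum m_i\omega_i$. No non-zero element
of $U$ kills all these modules.

{\rm(d)} If $\D'$ is a Weyl conjugate of $\D$, there is an algebra isomorphism
$U(\D')\cong U(\D)$ which is the identity on $\G$.
\end{prop}

\begin{proof}
For (a) and the first claim of (c), see \cite{ARS} and \cite{HPR}. The
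multiplicities are the one-parameter ones: after enlarging $\G$, which does not
affect them, Proposition \ref{prop:twist} below makes $(q_{ij})$ symmetric. The
$\lambda$ in (c) with all $m_i$ large are Zariski dense in $\widehat\G$, so the
last claim follows as in \cite[5.11]{Ja}.

For (b), filter $U$ by giving degree $1$ to the $E_i$ and $F_i$, and degree $0$ to
$\G$. The associated graded algebra is $(U^-\ot U^+)\rtimes\G$. Here $U^-\ot U^+$
is a twist, by a bicharacter of its grading lattice, of its one-parameter
version, which is an iterated Ore extension of polynomial growth. So the graded
algebra is a domain of finite Gelfand--Kirillov dimension, and the units of $U$
lie in $\CC\G$.

Claim (d) is \cite[Theorem 6.11]{He} when $\G$ is free on the $K_i$ and $L_i$.
Those isomorphisms are homogeneous, so they pass to any $\G$.
\end{proof}

\begin{txt}\label{hw}
\textbf{Highest weights.} For an ordering $\ell$, consider the left ideal
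\[
\J_\ell:=\sum_{\ell(\beta)>0}U\,U_\beta .
\]
By Proposition \ref{prop:known}(d), whenever we deal with a single $\ell$ we may
choose the presentation of $U$ so that all $\ell(\alpha_i)>0$. Then
\[
\J_\ell=\sum_iUE_i,\qquad U=U^-\CC\G\oplus\J_\ell .
\]
A \emph{highest weight vector} is a weight vector killed by $\J_\ell$. We say that
$\mu\chi_\beta$ is \emph{higher} than $\mu$ if $\ell(\beta)>0$. Let
$\pi:U\to\CC\G$ be the projection that kills $\J_\ell$ and all $U_\beta$ with
$\beta\ne0$. Thus $\lambda(\pi(u))$ is the coefficient of $v_\lambda$ in
$uv_\lambda$.
\end{txt}

\subsection{Twisted generators}

Part (a) below is the change of presentation of \cite[\S 3.4, \S 5.3]{GG}, written
for an arbitrary torus.

\begin{prop}\label{prop:twist}
{\rm(a)} Let $\D'$ be the twisting of $\D$ by $(y,z)$. There is an algebra
isomorphism $U(\D')\to U(\D)$, the identity on $\G$, with
\[
E'_i\mapsto\chi_i(z_i)^{-1}E_iy_i,\qquad F'_i\mapsto F_iz_i .
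\]
It carries the coproduct of $U(\D')$ to the one given by
\begin{equation}\label{eq:twcop}
E_i\mapsto E_i\ot y_i^{-1}+K_iz_i\ot E_i,\qquad
F_i\mapsto F_i\ot L_iy_i+z_i^{-1}\ot F_i .
\end{equation}

{\rm(b)} Let $\D'$ be a flip of $\D$. Changing the sign of $F_i$ at the flipped
vertices gives an algebra isomorphism $U(\D')\to U(\D)$.

{\rm(c)} If $c\in\widehat\G$ is trivial on all $H_i$, then
$\gamma\mapsto c(\gamma)\gamma$, $E_i\mapsto c(K_i)E_i$, $F_i\mapsto F_i$ defines
an algebra automorphism of $U(\D)$.
\end{prop}

\begin{proof}
(a) By \eqref{eq:yz}, $[E_iy_i,F_jz_j]=\chi_i(z_j)\,[E_i,F_j]\,y_iz_j$. Write the
Serre relations of $\D'$ in the twisted generators and move all group-likes to the
right. Up to a common factor, the $k$--th term gets multiplied by
$\big(\chi_i(z_j)/\chi_j(z_i)\big)^k$, which turns $(q'_{ij})^k$ into
$q_{ij}^{\,k}$. So the map is well defined. Its inverse comes from the twisting by
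$(y^{-1},z^{-1})$, and \eqref{eq:twcop} is immediate.

(b) As $q_{ji}^{-1}=q_{ij}\,q_{ii}^{\,m-1}$, the coefficients $c_k$ do not change
when $(q_{ii},q_{ij})$ is replaced by $(q_{ii}^{-1},q_{ji}^{-1})$.

(c) This is clear from the relations.
\end{proof}

\section{Arbitrary coproducts on multiparameter quantum groups}

In this section $U=U(\D)$ is just an algebra, and $(\Delta,\epsilon)$ is
\emph{any} bialgebra structure on it. Tensor products of modules are formed with
this $\Delta$.

\subsection{Coproducts and Verma modules}

\begin{txt}
\textbf{Normalization.} The counit kills $U_\beta$ for $\beta\neq0$, so
$\epsilon(H_i)=1$. By Proposition \ref{prop:twist}(c) we may assume
$\epsilon(\G)=1$. Now $U\ot U$ is a MpQUEA with torus $\G\times\G$. Hence the unit
$\Delta(\gamma)$ is a multiple of some $\gamma'\ot\gamma''$, and the counit axiom
gives $\Delta(\gamma)=\gamma\ot\gamma$. Conjugating by $\G$, we get
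\[
\Delta(U_\beta)\subseteq\bigoplus_{\beta'+\beta''=\beta}U_{\beta'}\ot U_{\beta''}.
\]
\end{txt}

\begin{txt}
\textbf{Tensor products of Verma modules.} Fix an ordering $\ell$. By the last
formula, a tensor product of highest weight vectors is a highest weight vector.
So there are $U$--linear maps
\[
d_{\kappa,\lambda}:M(\kappa\lambda)\to M(\kappa)\ot M(\lambda),\qquad
v_{\kappa\lambda}\mapsto v_\kappa\ot v_\lambda .
\]
Put $c_\lambda:=\lambda\circ\pi$. Comparing coefficients of
$v_\kappa\ot v_\lambda$ gives $c_\kappa*c_\lambda=c_{\kappa\lambda}$ for the
convolution product, and clearly $c_1=\epsilon$. Thus $\pi$ is a coalgebra map.
Moreover, the linear map
\begin{equation}\label{eq:iota}
\iota_\kappa:M(\kappa\lambda)\to M(\lambda),\qquad
u\,v_{\kappa\lambda}\mapsto c_\kappa(u_{(1)})\,u_{(2)}v_\lambda ,
\end{equation}
which is well defined because it factors through $d_{\kappa,\lambda}$, is
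bijective with inverse $\iota_{\kappa^{-1}}$.
\end{txt}

Let $M:=M(1)$ and $v:=v_1$. Let $V$ be a finite-dimensional simple module and
$Y:=V\ot M$. We denote by $Y_{>\mu}$ the submodule generated by the weight spaces
higher than $\mu$, and we define $Y_{\ge\mu}$ likewise. The following argument is
modeled on the fundamental theorem of Hopf modules.

\begin{lemma}\label{lem:top}
If $0\ne\xi\in V$ has weight $\mu$, then $\xi\ot v\notin Y_{>\mu}$.
\end{lemma}

\begin{proof}
Only finitely many weights of $Y$ are higher than $\mu$. Let $\kappa$ be the
highest one with $\xi\ot v\in Y_{\ge\kappa}$, assuming that there is any. Put
$\overline Y:=Y_{\ge\kappa}/Y_{>\kappa}$, and let $\zeta\neq0$ be the class of
$\xi\ot v$. The module $\overline Y$ is generated by its $\kappa$--weight space
$Z$, which consists of highest weight vectors.

The map $d:=\id_V\ot d_{1,1}:Y\to Y\ot M$ is $U$--linear. No weight of $M$ is
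higher than $1$, so $d(Y_{\ge\kappa})\subseteq Y_{\ge\kappa}\ot M$, and similarly
for $Y_{>\kappa}$. Thus $d$ induces $\overline d:\overline Y\to\overline Y\ot M$,
with $\overline d(Z)\subseteq Z\ot v$ and $\overline d(\zeta)=\zeta\ot v$. It
follows that $\zeta\ot v$ lies in the image of
\[
\theta:Z\ot M(\kappa)\to\overline Y\ot M,\qquad z\ot uv_\kappa\mapsto u(z\ot v).
\]
Let $p:\overline Y\to Z$ be the projection on the weight space. Then
$(p\ot\id)\,\theta=\id_Z\ot\iota_\kappa$ is bijective, by \eqref{eq:iota}. But
$p(\zeta)=0$, because $\mu\ne\kappa$. Hence $\zeta\ot v=\theta(0)=0$, a
contradiction.
\end{proof}

\begin{prop}\label{prop:star}
Let $x\in U_\beta$ with $\ell(\beta)\le0$, and let $g\in\G$. If
$\Delta(x)-x\ot g\in U\ot\J_\ell$, then $x=\epsilon(x)\,g$.
\end{prop}

\begin{proof}
The element $x':=x-\epsilon(x)g\in U_\beta$ satisfies the same hypothesis.
Applying $\epsilon\ot\id$ shows that $x'\in\J_\ell$. For $\xi\in V$ of weight
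$\mu$ we get
\[
x'\xi\ot v=x'(\xi\ot v)\in Y_{>\mu}\subseteq Y_{>\mu\chi_\beta}.
\]
As $x'\xi$ has weight $\mu\chi_\beta$, Lemma \ref{lem:top} gives $x'\xi=0$. So $x'$
kills every $V$, and $x'=0$ by Proposition \ref{prop:known}(c).
\end{proof}

\subsection{Group-like and skew-primitive elements}

\begin{prop}\label{prop:pointed}
$(U,\Delta)$ is a pointed Hopf algebra, with group of group-likes $\G$.
\end{prop}

\begin{proof}
Let $C$ be a simple subcoalgebra. The torus $\Hom(Q,\CC^\times)$ acts rationally on
$U$ by coalgebra automorphisms. The translates of $C$ span a finite-dimensional
subcoalgebra, so there are finitely many of them. The torus is connected, hence
$C$ is stable, that is, graded. So the matrix algebra $C^*$ is the endomorphism
algebra of a graded vector space. Thus $C$ has a basis
$t_{kl}\in U_{\beta_k-\beta_l}$ with $\Delta(t_{kl})=\sum_mt_{km}\ot t_{ml}$.

Let $N$ be the set of indices $l$ for which $\ell(\beta_l)$ is minimal. For
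$l\in N$ and $m\notin N$ we have $t_{ml}\in\J_\ell$. The matrix
$\big(\pi(t_{ml})\big)_{m,l\in N}$ defines a $\CC\G$--comodule. After a change of
basis inside $N$, it is therefore diagonal, with entries $g_l\in\G$. Fix $l\in N$.
Then $t_{ll}-g_l$ and all $t_{ml}$ with $m\ne l$ lie in $\J_\ell$, so
\[
\Delta(t_{ll})-t_{ll}\ot g_l\in U\ot\J_\ell .
\]
By Proposition \ref{prop:star}, $t_{ll}=g_l$, whence $C=\CC g_l$. Finally, a
pointed bialgebra whose group-likes form a group has an antipode
\cite[\S 5.2]{Mo}.
\end{proof}

\begin{prop}\label{prop:generic}
The infinitesimal braiding of $(U,\Delta)$ is finite-dimensional and generic.
\end{prop}

\begin{proof}
The space of $g$--primitive elements is $\G$--stable, hence graded. Let
$x\in U_\beta$ be $g$--primitive, with $x\notin\CC\G$. We shall use the following
case of Proposition \ref{prop:star}:
\begin{equation}\label{eq:van}
\text{a skew-primitive element of $U_\beta\cap\J_\ell$ vanishes if
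$\ell(\beta)\le0$.}
\end{equation}

\emph{Step 1: $\beta$ is a multiple of a root.} If $\beta=0$, then
\eqref{eq:van} applied to $x-\pi(x)$ gives $x\in\CC\G$. So $\beta\ne0$. Whenever
$\ell(\beta)<0$ we have $x\notin\J_\ell$, so $-\beta$ is a sum of
$\ell$--positive roots. Therefore the sign of $\ell(\beta)$ depends only on the
Weyl chamber of $\ell$, and $\beta^\perp$ is a root hyperplane.

We may thus choose $\ell$ and the presentation of $U$ so that
$\beta=-m\alpha_i$, with $m\ge1$. Write $E,F,K,L,H$ for the generators with index
$i$. Then $x\equiv F^mS$ modulo $\J_\ell$, with $0\ne S\in\CC\G$. We view elements
of $\CC\G$ as functions on $\widehat\G$, so $x$ acts as $S(\kappa)F^m$ on any
highest weight vector of weight $\kappa$.

\emph{Step 2: $x$ is determined by $\beta$, up to a scalar.} Let
$a(\kappa,\lambda)$ and $b(\kappa,\lambda)$ be the coefficients of
$F^mv_\kappa\ot v_\lambda$ and $v_\kappa\ot F^mv_\lambda$ in
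$d_{\kappa,\lambda}(F^mv_{\kappa\lambda})$. As $x$ is $g$--primitive,
\[
S(\kappa\lambda)\,a(\kappa,\lambda)=S(\kappa),\qquad
S(\kappa\lambda)\,b(\kappa,\lambda)=\kappa(g)\,S(\lambda).
\]
The first identity shows that $S$ has no zeros, and that it is unique up to a
scalar. The second then determines $g$. By \eqref{eq:van}, $x$ is unique up to a
scalar.

\emph{Step 3: $m=1$.} Choose $\lambda$ with $\lambda(H)=q_{ii}$ and
$\lambda(H_j)=1$ for $j\ne i$. Let $V=L(\lambda)$, with highest weight vector $v$.
Then $Fv\neq0$ and $F^2v=0$. If $m\ge2$, then $x$ kills $v$, hence also
$v^{\ot m}$. But $v^{\ot m}$ generates a module with quotient $L(\lambda^m)$, so
$F^mv^{\ot m}\ne0$. This contradicts $S(\lambda^m)\ne0$. So $\beta$ is a root, and
by Step 2 the infinitesimal braiding has dimension at most $|\Phi|$.

\emph{Step 4: the scalar $\rho=\chi_\beta(g)$ is not a root of unity.} If $\rho$
had finite order $e>1$, then $x^e$ would be $g^e$--primitive. It is non-zero, $U$
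being a domain, and its degree $e\beta$ is not a root. This contradicts Step 3.

Suppose $\rho=1$. Keep $V$ and $v$, and put $u:=xv\neq0$, so that $xu=0$. Some
non-zero combination $s$ of $u\ot v$ and $v\ot u$ is killed by $E$. It is a
highest weight vector of $V\ot V$ on which $H$ acts as $1$. So $Fs=0$, and hence
$xs=0$. Since $x(u\ot v)=\lambda(g)\,u\ot u$ and $x(v\ot u)=u\ot u$, we may take
\[
s=u\ot v-\lambda(g)\,v\ot u .
\]
For $N\ge2$ put $u_k:=v^{\ot k}\ot u\ot v^{\ot(N-1-k)}$. Each
$u_k-\lambda(g)u_{k+1}$ is a tensor product of highest weight vectors, so $E$
kills it. As $x\,v^{\ot N}=\sum_{k=0}^{N-1}\lambda(g)^ku_k$, we get
\[
Ex\,v^{\ot N}=N\,Eu_0 .
\]
The left side is $R(\lambda^N)\,v^{\ot N}$, with $R:=(K-L)S\in\CC\G$. On
$u_0=u\ot v^{\ot(N-1)}$, only the component of $\Delta(E)$ in
$U_{\alpha_i}\ot U_0$ can act non-trivially. So
$Eu_0=R'(\lambda^{N-1})\,v^{\ot N}$, with $R'\in\CC\G$ independent of $N$. Thus
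\[
R(\lambda^N)=N\,R'(\lambda^{N-1})\qquad\forall\ N\ge2 .
\]
The sequences $(c^N)_N$ and $(Nc^N)_N$, for $c\in\CC^\times$, are linearly
independent. Hence $R(\lambda^N)=0$. This is false, because $S$ has no zeros and
$\lambda^N(H)=q_{ii}^N\ne1$.
\end{proof}

\subsection{Identifying the bialgebra}

\begin{theorem}\label{thm:any}
Every bialgebra whose underlying algebra is $U(\D)$ is isomorphic, as a bialgebra,
to $U(\D')$ for some datum $\D'$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:known}(b), \ref{prop:pointed} and \ref{prop:generic},
the bialgebra has a presentation as in Theorem \ref{thm:AA}, with $G=\G$.

We claim that every vertex $i$ is linked. Otherwise the degree in $x_i$ is an
$\NN$--grading of $U$. The associated automorphisms fix $\G$, so they preserve the
weights, and hence the isomorphism class, of each finite-dimensional simple module
$V$. The annihilator of $V$ is then a graded ideal. The quotient by it is a
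finite-dimensional simple $\NN$--graded algebra, so it lives in degree $0$. Thus
$x_i$ kills every $V$, contradicting Proposition \ref{prop:known}(c).

The rest is the passage from perfect linkings to reduced data in \cite{ARS}, which
we recall. Let $i$ be linked to $j$, and $k$ to $l$. Then $p_{jj}=p_{ii}^{-1}$,
and multiplying four Cartan conditions gives
\[
c_{ik}+c_{il}=c_{jk}+c_{jl}.
\]
For $k=i$ this forces $l=j$, so each $i$ has a unique partner $i'$. For $k$ in the
component of $i$ it gives $c_{i'k'}=c_{ik}$. So $i\mapsto i'$ pairs off the
connected components by isomorphisms. Let $I'$ consist of one component from each
pair. For $i\in I'$ put
\[
K'_i:=g_i,\qquad L'_i:=g_{i'}^{-1},\qquad\chi'_i:=\eta_i,\qquad
E'_i:=x_i,\qquad F'_i:=-\lambda_{ii'}^{-1}\,x_{i'}g_{i'}^{-1}.
\]
This defines a datum $\D'$, and the presentation becomes that of $U(\D')$.
\end{proof}

\section{Isomorphic MpQUEA's vs.\ twisted MpQUEA's}

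\subsection{Isomorphisms vs.\ twisted generators}

\begin{theorem}\label{thm:iso}
The algebras $U(\D')$ and $U(\D)$ are isomorphic if and only if $\D'$ is
isomorphic to a twisting of a flip of a Weyl conjugate of $\D$.
\end{theorem}

\begin{proof}
Sufficiency follows from Propositions \ref{prop:known}(d) and \ref{prop:twist}.
Conversely, let $\varphi:U'=U(\D')\to U=U(\D)$ be an algebra isomorphism. We shall
reduce to Lemma \ref{lem:tree}.

\emph{Step 1: tori and roots.} Units go to units. So we can identify $\G'$ with
$\G$ in such a way that $\varphi(\gamma)=c(\gamma)\gamma$, for some
$c\in\widehat\G$. Comparing eigenspaces for conjugation, we find a group
isomorphism $w:Q'\to Q$ with $\chi'_\beta=\chi_{w\beta}$ and
$\varphi(U'_\beta)=U_{w\beta}$.

Now $\varphi$ matches the finite-dimensional simple modules, and $w$ matches their
weight polytopes up to translation. By \S\ref{ss:roots}, $w$ maps $\Phi'$ onto
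$\Phi$, so it is an isomorphism of root systems. Replacing $\D$ by a Weyl conjugate
and renumbering, we may assume that $A'=A$, $w=\id$ and $\chi'_i=\chi_i$.

Fix an ordering $\ell$ with all $\ell(\alpha_i)>0$, and write $\J'$, $\J$ for the
left ideals of \S\ref{hw}. Then $\varphi(\J')=\J$, so $\varphi$ induces a graded
bijection $U'/\J'\to U/\J$. It is semilinear for the left actions of $U'$, $U$ and
for the right action of $\CC\G$.

\emph{Step 2: the twisted generators.} The component of $U/\J$ of degree
$-\alpha_i$ is free over $\CC\G$ on $F_i$, and similarly for $U'$. Hence
\begin{equation}\label{eq:Fz}
\varphi(F'_i)\equiv F_i\,u_i\pmod{\J},\qquad u_i\in\CC^\times z_i,\quad z_i\in\G.
\end{equation}
Applying $U_{\alpha_i}$ to that component gives the ideal $(H_i-1)$ of $\CC\G$.
Therefore $c(H'_i)H'_i-1$ is a unit times $H_i-1$. This means that
\[
c(H'_i)=1,\qquad H'_i=H_i^{\,\varepsilon_i},\quad\varepsilon_i=\pm1 .
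\]
For adjacent $i,j$, the equality $\chi_j(H'_i)=\chi_i(H'_j)$ gives
$\varepsilon_i=\varepsilon_j$. So, after a flip of $\D$, we have $H'_i=H_i$ for all
$i$. By Proposition \ref{prop:twist}(c) we may also assume $c=1$.

For every $\lambda$, the map $\varphi$ now induces a bijection
$X_\lambda:M'(\lambda)\to M(\lambda)$ which respects submodules and highest weight
vectors. On each weight space, its matrix entries are regular functions of
$\lambda$. From $H'_i=H_i$ we get
\[
q'_{ij}q'_{ji}=q_{ij}q_{ji},\qquad (q'_{ii})^2=q_{ii}^2 .
\]
Also $L'(\lambda)$ is finite-dimensional if and only if $L(\lambda)$ is. So
$q_{ii}$ is a power of $q'_{ii}$, and therefore $q'_{ii}=q_{ii}$.

It remains to prove \eqref{eq:delta} for the $z_i$ of \eqref{eq:Fz}. Fix $i\neq j$
and write $v$ for $v_\lambda$. If $\lambda(H_i)=1$, then $F_iv$ is a highest weight
vector of weight $\lambda\chi_i^{-1}$. Using \eqref{eq:Fz} twice, we get
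\begin{equation}\label{eq:X}
X_\lambda(F'_jF'_iv)=\lambda(u_iu_j)\,\chi_i(z_j)^{-1}\,F_jF_iv
\qquad\text{if }\lambda(H_i)=1 .
\end{equation}
The same holds with $i$ and $j$ exchanged.

\emph{Step 3: non-adjacent vertices.} Here $F_jF_i=q_{ij}F_iF_j$ and
$F'_jF'_i=q'_{ij}F'_iF'_j$. Take $\lambda=1$ in \eqref{eq:X} and in its
counterpart. The result is $\delta_{ij}=1$.

\emph{Step 4: adjacent vertices.} Put $p:=q_{ij}q_{ji}\neq1$. Let $\Sigma$ be a
connected component of $\{\lambda:\lambda(H_iH_j)=p\}$, and let
$h:=\lambda(H_i)$. The vectors $F_iF_jv$ and $F_jF_iv$ form a basis of their weight
space, and
\begin{align*}
E_i(aF_iF_jv+bF_jF_iv)&=\lambda(L_i)\big(a\,q_{ij}^{-1}(h-p)+b\,(h-1)\big)F_jv,\\
E_j(aF_iF_jv+bF_jF_iv)&=\lambda(L_j)\big(a\,(\lambda(H_j)-1)
 +b\,q_{ji}^{-1}(\lambda(H_j)-p)\big)F_iv .
\end{align*}
For $\lambda\in\Sigma$ we have $\lambda(H_j)=p/h$. So the highest weight vectors in
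this weight space form the line spanned by
\[
s_\lambda:=q_{ij}(h-1)\,F_iF_jv-(h-p)\,F_jF_iv ,
\]
whose two coordinates never vanish together. Define $s'_\lambda\in M'(\lambda)$ in
the same way. Then
\[
X_\lambda(s'_\lambda)=f(\lambda)\,\lambda(u_iu_j)\,s_\lambda
\]
for a regular function $f$ on $\Sigma$ without zeros. Where $h=1$, only $F_jF_iv$
occurs in $s_\lambda$. Where $h=p$, we have $\lambda(H_j)=1$ and only $F_iF_jv$
occurs. Hence \eqref{eq:X} gives
\begin{equation}\label{eq:f}
f=\chi_i(z_j)^{-1}\ \text{ on }\{h=1\},\qquad
f=\frac{q'_{ij}}{q_{ij}}\,\chi_j(z_i)^{-1}\ \text{ on }\{h=p\}.
\end{equation}

Now $\Sigma$ is a coset of a torus $\Sigma_0$. The character $H_i$ of $\Sigma_0$ is
non-trivial, because $H_i$ and $H_j$ are independent; in particular
$h:\Sigma\to\CC^\times$ is onto. Being a unit, $f$ is a scalar times a character of
$\Sigma_0$. It is constant on the whole fibre $\{h=1\}$, so this character is
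trivial on the kernel of $H_i$. Thus $f$ is a scalar times $h^k$, for some
$k\in\ZZ$. Dividing the two values in \eqref{eq:f}, we find $\delta_{ij}=p^k$.

So \eqref{eq:delta} holds, and $\D'$ is a twisting of $\D$ by Lemma
\ref{lem:tree}.
\end{proof}

\subsection{Coproducts vs.\ twistings}

Theorems \ref{thm:any} and \ref{thm:iso} combine into our main statement.

\begin{theorem}\label{thm:main}
A bialgebra $B$ is isomorphic to $U(\D)$ as an algebra if and only if it is
isomorphic, as a bialgebra, to $U(\D_1)$ with a twisted coproduct
\eqref{eq:twcop}, where $\D_1$ is a flip of a Weyl conjugate of $\D$. \qed
\end{theorem}

In the one-parameter case only the twistings survive.

\begin{cor}
Let $\lieg$ be simple and let $q$ be not a root of unity. Every bialgebra structure
on the algebra $U_q(\lieg)$ is carried by an algebra automorphism to one in which
the $K_\beta$ are group-like and
\begin{align*}
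\Delta(E_i)&=E_i\ot K_{\psi^*\alpha_i}+K_{\alpha_i+\psi\alpha_i}\ot E_i,\\
\Delta(F_i)&=F_i\ot K_{-\alpha_i-\psi^*\alpha_i}+K_{-\psi\alpha_i}\ot F_i .
\end{align*}
Here $\psi$ is an endomorphism of $Q$ whose adjoint $\psi^*$ also preserves $Q$.
Every such $\psi$ occurs.
\end{cor}

\begin{proof}
The datum of $U_q(\lieg)$ is isomorphic to its Weyl conjugates. Flips commute with
twistings. The flip along all of $I$ does not change the isomorphism class of a
MpQUEA as a Hopf algebra: as in \cite[\S 4.2]{GG}, an isomorphism is given by
$\gamma\mapsto\gamma^{-1}$, $E_i\mapsto F_iL_i^{-1}$, $F_i\mapsto-K_i^{-1}E_i$.
Finally, \eqref{eq:yz} says precisely that $z_i=K_{\psi\alpha_i}$ and
$y_i=K_{-\psi^*\alpha_i}$.
\end{proof}

These are the comultiplication twistings of \cite[\S 3.4]{GG} that are defined
without enlarging the torus.

\subsection{The two-parameter case}

\begin{txt}\label{twopar}
\textbf{The data.} Let $N\ge3$, and let $t:=r/s$ be not a root of unity. The
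algebra $U_{r,s}(\liesl_N)$ of \cite{BW} is the MpQUEA in which $\G$ is free on the
$K_i$ and $L_i$, and
\[
q_{ii}=t,\qquad q_{i,i+1}=s,\qquad q_{i+1,i}=r^{-1},\qquad
q_{ij}=1\ \text{ otherwise}.
\]
The flip and the diagram symmetry send $(r,s)$ to $(s,r)$ and to
$(s^{-1},r^{-1})$ respectively.

Let $e_1,\dots,e_N\in P$ be the weights of $\CC^N$. Write $[\lambda]$ for the class
of $\lambda$ in $P/Q=\ZZ/N$, with $[e_i]=1$. In $T:=\Hom(Q,\CC^\times)$ let
$c^\lambda$ denote $\beta\mapsto c^{(\lambda,\beta)}$. The characters $\chi_\beta$
define a map $\G\to T$, with
\[
K_i\mapsto t^{e_i}s^{e_i+e_{i+1}},\qquad H_i\mapsto t^{\alpha_i}.
\]
We call its image $\overline\G$.

The subgroup $\G_H$ generated by the $H_i$ is a direct summand of $\G$, and it
embeds in $T$ as $t^Q$. So, for two data with the same $t$, any isomorphism
$\G/\G_H\cong\G'/\G'_H$ over $T/t^Q$ lifts to an isomorphism $\G\cong\G'$ that
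matches the $\chi_i$ and the $H_i$. The same is true after adding a factor $\ZZ$,
acting trivially, to both groups.
\end{txt}

\begin{prop}
Let $r,s$ be multiplicatively independent. Then $U_{r',s'}(\liesl_N)$ and
$U_{r,s}(\liesl_N)$ are isomorphic as algebras if and only if, up to the two
symmetries above,
\[
(r',s')=(r\,t^m,\ s\,t^m)\qquad\text{with }m\in\ZZ\text{ and }N\mid4m .
\]
\end{prop}

\begin{proof}
Let $\Lambda\subseteq P$ be spanned by the $e_i+e_{i+1}$. For odd $N$ it is $P$.
For even $N$ it has rank $N-2$, and $K_1K_3\cdots K_{N-1}$ maps to some $t^\mu$
with $[\mu]=N/2$. In both cases
\[
\overline\G=\{\,s^\lambda t^\mu:\lambda\in\Lambda,\ 2[\mu]=[\lambda]\,\}.
\]
For the pair $(rt^m,st^m)$ the condition becomes $2[\mu]=(1+2m)[\lambda]$.

Assume that the algebras are isomorphic. By Theorem \ref{thm:iso}, $t'=t^{\pm1}$,
and $\overline\G{}'=w\overline\G$ for an automorphism $w$ of $\Phi$. The values of
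the characters in these groups generate
$\langle t,s'\rangle=\langle t,s\rangle$. So, using the two symmetries, we may
assume $t'=t$ and $s'=st^m$. As $w$ acts on $P/Q$ by $\pm1$, the elements of
$w\overline\G$ still satisfy $2[\mu]=[\lambda]$. Taking $\lambda=e_1+e_2$ in
$\overline\G{}'$ gives $N\mid4m$.

Conversely, let $N\mid4m$. Then $\overline\G{}'=\overline\G$. The group
$\overline\G/t^Q$ is $\ZZ^{N-1}$ for odd $N$, and $\ZZ^{N-2}\oplus\ZZ/2$ for even
$N$. In either case, two surjections from $\ZZ^{N-1}$ onto it differ by an
automorphism of $\ZZ^{N-1}$. By \S\ref{twopar}, we may assume that the two data
share $\G$, $\chi_i$ and $H_i$. Since $q'_{ij}/q_{ij}$ is a power of
$q_{ij}q_{ji}$, Lemma \ref{lem:tree} applies with $z_i=1$.
\end{proof}

For $m\neq0$, these algebra isomorphisms relate non-isomorphic Hopf algebras, by
\cite[\S 4.2]{GG}. Our last example shows that the size of the torus matters even
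when the extra elements are central.

\begin{prop}
Let $\zeta$ be a primitive $7$th root of unity, and let $t$ be not a root of unity.
Put $U_k:=U_{\zeta^kt,\,\zeta^k}(\liesl_3)$. Then, as algebras,
\[
U_1\not\cong U_2,\qquad\text{but}\qquad U_1\ot\CC[\ZZ]\cong U_2\ot\CC[\ZZ].
\]
\end{prop}

\begin{proof}
Identify $\G/\G_H$ with $P$ through $K_i\mapsto e_i+e_{i+1}$. For $U_k$, the map to
$T/t^Q$ is
\[
\pi_k:P\to P/7P\times\ZZ/3,\qquad\lambda\mapsto(k\lambda,\ 2[\lambda]).
\]
If $U_1\cong U_2$, Theorem \ref{thm:iso} gives $g\in GL(P)$ and an automorphism $w$
of $\Phi$ with $2g\equiv w$ modulo $7$. Taking determinants, $4\equiv\pm1$ modulo
$7$, which is false.

Tensoring with $\CC[\ZZ]$ replaces $P$ by $P\oplus\ZZ$, with $\pi_k$ trivial on
$\ZZ$. Since $4^3\equiv1$ modulo $7$, there is $g\in SL_3(\ZZ)$ congruent to
$4\cdot\id$ modulo $7$ and to $\id$ modulo $3$. Then $\pi_2\,g=\pi_1$. So we may
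assume that the two data share $\G$, $\chi_i$ and $H_i$. Let $\D$ be the datum of
$U_1\ot\CC[\ZZ]$ and $\D'$ that of $U_2\ot\CC[\ZZ]$. Then
$q'_{12}/q_{12}=\zeta=\chi_2(K_1)$, and Lemma \ref{lem:tree} applies with
$z_1=K_1$ and $z_2=1$.
\end{proof}

\begin{rmk}
Both standing hypotheses are used. If $q_{ii}$ is a root of unity, conjugation by
$\G$ no longer detects the $Q$--grading. If $A$ is not of finite type, we lose the
finite-dimensional modules, and Lemma \ref{lem:tree} relies on a diagram without
cycles. We make no claim about those cases.
\end{rmk}

\end{document}
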